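# Sharp mixing bounds and a phase transition for Gibbs samplers with GIG variance mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-block Gibbs sampler for latent models whose noise is a normal mean–variance mixture with GIG$(p,a,b)$ mixing law. The class contains the Bayesian lasso. For $p\ge1$ and any log-concave likelihood, the relaxation time is at most $C(1+D)\log(1+n+D)$, where $n$ is the latent dimension and $D$ is the Rényi divergence of the posterior from the prior. This is optimal up to the logarithm. In particular, the two-block Bayesian lasso sampler with $m$ observations and $n$ covariates mixes in $m\,\mathrm{polylog}(mn)$ steps. The best previous bound was of order $n^2(n+m)^3$. The threshold $p=1$ is exact: for every $p<1$, the relaxation time can be exponential in $n$ while $D=O(n)$. We also prove a dimension-free and mesh-free spectral gap for symmetric NIG and Student-$t$ noise, and a necessary and sufficient condition for geometric ergodicity over the whole GIG family.

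## 1. Introduction

### 1.1 The sampler

The GIG$(p,a,b)$ law has density proportional to $v^{p-1}e^{-(av+b/v)/2}$ on $(0,\infty)$. The admissible parameters are $a,b>0$ with any $p$; $a=0<b$ with $p<0$; and $b=0<a$ with $p>0$. Consider the prior
$$V_i\sim \mathrm{GIG}(p,a,b),\qquad X_i\mid V_i\sim N(\mu V_i,V_i),\qquad\text{independently for } i=1,\dots,n,$$
and a likelihood $\mathcal L(x)$. Write $\nu=\nu_1^{\otimes n}$ for the prior of $X$, $\pi\propto\mathcal L\nu$ for its posterior, and $\pi_V$ for the posterior of $V$. Put $\lambda=\sqrt{a+\mu^2}$. The Gibbs sampler alternates an exact draw of $X$ given $V$ with the independent draws
$$V_i\mid X\sim\mathrm{GIG}\big(p-\tfrac12,\ \lambda^2,\ b+X_i^2\big).$$

The main example is the *linear model*
$$\mathcal L(x)=\exp\big(-\tfrac12|y-Bx|^2\big),\qquad B\in\mathbb R^{m\times n},\quad y\in\mathbb R^m. \tag{1}$$
This is the linear latent non-Gaussian model of Awadelkarim, Bolin, Jin, Simas and Wallin [1]. In their notation, our $X$ is $M/\sigma$, our $\mu$ is $\mu/\sigma$, and $B=\sigma AK^{-1}/\sigma_\epsilon$. Our $y$ is the data, less the fixed offset, divided by $\sigma_\epsilon$.

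The choice $p=1$, $b=\mu=0$ gives the Laplace prior $e^{-\lambda|x|_1}$ of the Bayesian lasso [15]. The choice $p=-\frac12$ gives normal-inverse Gaussian (NIG) noise, and $a=0$ gives Student-$t$ noise, which is skewed if $\mu\ne0$.

Let $t_{\rm rel}$ be the inverse $L^2(\pi_V)$ spectral gap of the $V$-chain. The chain is reversible, so it is geometrically ergodic exactly when $t_{\rm rel}<\infty$ [18]. The asymptotic variance of an ergodic average, such as the gradient estimators of [1], is at most $2t_{\rm rel}$ times its value under independent sampling.

### 1.2 Previous results

**Geometric ergodicity.** For (1), it is proved in [1] when $a,b>0$, when $b=0$ and $p>\frac12$, and when $a=\mu=0$. The remaining cases are proved there under a "null-smallness" condition, $|\mu|\,|\Pi_{\ker B}\mathbf 1|<\lambda$, where $\Pi_{\ker B}$ is the orthogonal projection onto $\ker B$. Related results cover the lasso [9], normal-gamma priors [14], and symmetric mixtures with random variance components [7]. These results do not give polynomial rates. The rate bound of [9], for example, tends to one exponentially fast as the problem grows [16].

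**Polynomial bounds.** The best ones I know concern the Laplace prior.

- Lee and Zhang [11] study the two-block lasso sampler with unknown noise variance. Up to logarithms, they prove mixing in $n^2(n+m)^2$ steps from a warm start and $n^2(n+m)^3$ steps from a feasible start.
- Cui and Qin [6] treat log-concave likelihoods. For the sampler above, their theorem gives $t_{\rm rel}=O(n(1+D_\infty)^2)$, where $D_\infty=\log\sup d\pi/d\nu$. They also allow a second augmentation of the likelihood, which is not treated here.

Sharp bounds are known for Gibbs samplers with strongly log-concave joint targets [2, 3]. That assumption fails here.

### 1.3 New results

Measure the information in the data by
$$D=\log\int\Big(\frac{d\pi}{d\nu}\Big)^2d\nu\ \le\ D_\infty,\qquad\text{and put}\qquad \Lambda=\log(1+n+D).$$

**Theorem 1 (fast mixing for $p\ge1$).** Let $p\ge1$, let $\mathcal L$ be log-concave, and suppose $D<\infty$. There is a constant $C$, depending only on $(p,a,b,\mu)$, such that:

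(a) $t_{\rm rel}\le C\Lambda(1+D)$.

(b) Let $\chi_k$ be the $\chi^2$-divergence of the law of $V^{(k)}$ from $\pi_V$, and let $w=\log(1+\chi_0)$. For $\varepsilon\in(0,1)$, we have $\chi_k\le\varepsilon$ once
$$k\ \ge\ C\Lambda\Big[w+(1+D)\log\frac{2+D}{\varepsilon}\Big].$$

For the Laplace prior, $C$ is a universal constant.

No smoothness, strong convexity or rank condition is needed. In model (1), Jensen's inequality gives
$$D\le-\log E_\nu\mathcal L\le\tfrac12E_\nu|y-BX|^2 .$$
So $D=O(m)$ whenever the data and the prior second moments of the observed field $BX$ are bounded. The latent dimension then enters only through $\log n$.

The lasso with unknown noise variance $\sigma^2$ is also covered. Give $\sigma^2$ an inverse-gamma$(\alpha,\xi)$ prior, with $\alpha,\xi\ge0$ fixed. Give the intercept a flat prior, and centre the data. With $x=\beta/\sigma$ and $r=1/\sigma$, the two-block sampler of [17, 11] is our sampler for
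$$\mathcal L(x)=\int_0^\infty r^{k-1}\exp\big(-\tfrac12|ry-Bx|^2-\xi r^2\big)\,dr,\qquad k=m+2\alpha-1. \tag{2}$$

**Corollary 2 (Bayesian lasso).** Take the Laplace prior, with $m,n\ge2$ and $\|B\|/\lambda\le(mn)^{O(1)}$. Use either likelihood (1) with $|y|^2=O(m)$, or likelihood (2) with any $y\neq0$. Then $t_{\rm rel}=O(m\log^2(mn))$. If $V^{(0)}$ is drawn from the prior, the $\chi^2$-divergence is at most $\varepsilon$ after
$$O\big(m\log^2(mn)\log(mn/\varepsilon)\big)\quad\text{steps.}$$

**Theorem 3 (lower bounds).** The constants $c,C>0$ below depend only on $(p,a,b,\mu)$.

(a) Let $p\ge1$. For every $n\ge2$ and all large $R$, there is a model (1) with $D\le CR$, $|y|^2\le CR$ and $t_{\rm rel}\ge cR$.

(b) Let $p<1$. For every large even $n$, there is a model (1) in which $B$ is an orthogonal projection of rank $n-1$, $|y|_\infty\le C$, $D\le Cn$ and $t_{\rm rel}\ge e^{cn}$.

Thus **the relaxation time is polynomially bounded in $n+D$, over all linear models, if and only if $p\ge1$**. In that case its worst-case order is $1+D$, up to one logarithm. The models in (b) satisfy the null-smallness condition with left side zero.

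For $p<1$, the next theorem shows that in the symmetric case the slowdown comes from the data and not from the latent dimension.

**Theorem 4 (dimension-free gap).** Consider (1) with $\mu=0$, and allow the parameters $(p_i,a_i,b_i)$ to depend on $i$. Put
$$\delta_i=\min\{1,\tfrac12\operatorname{dist}(p_i,[0,\tfrac12])\},\qquad \gamma=\min_i\max\{\sqrt{a_ib_i},\,\delta_i^2\}.$$
If $\gamma>0$, then for every $n$ and every $B$,
$$t_{\rm rel}\le 1+\frac{2+|y|^2}{4\gamma}\,e^{|y|^2/2}.$$

The only excluded case is $b_i=0$ with $p_i\le\frac12$. For NIG noise, $\gamma\ge\frac1{16}$ whatever the $a_i$ and $b_i$. So for a symmetric NIG-driven SPDE model with fixed data, the gap is bounded below uniformly over all meshes. By Theorem 3(b), exponential dependence on $|y|^2$ is unavoidable when $p<1$.

Finally, we settle the qualitative question of [1].

**Theorem 5 (exact criterion).** For model (1), the sampler fails to be geometrically ergodic if and only if $a=0$, $\mu\ne0$, and $\ker B$ contains a nonzero vector with nonnegative entries.

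### 1.4 Method

The proofs in [6, 11] combine Euclidean isoperimetry, obtained from E. Milman's work [13], with an overlap bound on Euclidean balls. Euclidean distance fits this sampler poorly, because its step in coordinate $i$ has size about $\sqrt{|x_i|}$.

We instead join two sets by the straight lines of the Knothe–Rosenblatt coupling. We measure these lines in the Hellinger metric of the kernel $x\mapsto\mathrm{Law}(V\mid X=x)$. Log-concavity of the *posterior* bounds their congestion, as in Knothe's proof of the Brunn–Minkowski inequality [10]. The product form of the *prior* bounds their energy by relative entropy, through Marton's tensorization argument as used by Talagrand [20]. Triangular maps were applied to Gibbs samplers, in a different way, in [2].

## 2. Preliminaries

Expectations are under the posterior unless stated otherwise. Except in Section 7, the constants $c,C$ depend only on $(p,a,b,\mu)$.

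The operator $P$ of the $V$-chain satisfies $0\le P\le I$. Its Dirichlet form is
$$\mathcal E(g)=E\operatorname{Var}(g(V)\mid X)=\tfrac12E\,(g(V)-g(V'))^2,$$
where $V,V'$ are consecutive stationary states. The two marginal chains have the same gap [12], so
$$t_{\rm rel}=\sup_g\frac{\operatorname{Var}g(V)}{\mathcal E(g)}=\sup_f\frac{\operatorname{Var}f(X)}{E\operatorname{Var}(f(X)\mid V)}. \tag{3}$$

The density of $\nu_1$ is proportional to $e^{\mu x-U(x)}$, where
$$e^{-U(x)}=\int_0^\infty v^{p-3/2}\exp\Big(-\frac{\lambda^2v}2-\frac{b+x^2}{2v}\Big)dv. \tag{4}$$
The normalized integrand is the density of $V_i$ given $X_i=x$.

Suppose $\lambda>0$ and put $z=\sqrt{b+x^2}$. Then (4) equals $2(z/\lambda)^{p-1/2}K_{p-1/2}(\lambda z)$. Recall the standard Bessel asymptotics:

- As $t\to\infty$, $K_\alpha(t)=\sqrt{\pi/(2t)}\,e^{-t}(1+O(1/t))$.
- As $t\to0$, $K_\alpha(t)\sim\frac12\Gamma(|\alpha|)(2/t)^{|\alpha|}$ for $\alpha\neq0$, and $K_0(t)\sim\log(1/t)$.

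They give
$$e^{-U(x)}\asymp|x|^{p-1}e^{-\lambda|x|}\qquad(|x|\ge1), \tag{5}$$
$$E[\lambda^2V_i\mid X_i=x]\le\lambda|x|+C,\qquad E[x^2/V_i\mid X_i=x]\le\lambda|x|+C. \tag{6}$$
For (6), note that the conditional means of $\lambda^2V_i$ and $z^2/V_i$ equal $tK_{\alpha\pm1}(t)/K_\alpha(t)$, with $t=\lambda z$ and $\alpha=p-\frac12$. Both are at most $t+C$.

**Lemma 6.** If $p\ge1$, then $U$ is even, convex and $\lambda$-Lipschitz.

*Proof.* Here $a>0$, so $\lambda>0$. The convexity is classical, and we recall the argument. The formula $K_\alpha(t)\propto t^\alpha\int_1^\infty e^{-ts}(s^2-1)^{\alpha-1/2}ds$ gives
$$e^{-U(x)}\propto\int_{s>\sqrt{b+x^2}}(s^2-b-x^2)^{p-1}e^{-\lambda s}\,ds .$$
The function $\sqrt{s^2-b-x^2}$ is concave on the convex set $\{s>\sqrt{b+x^2}\}$. So the integrand is jointly log-concave, and Prékopa's theorem shows that $U$ is convex. By (5), $U(x)/|x|\to\lambda$, which bounds all slopes of $U$ by $\lambda$. ∎

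**Lemma 7.** In model (1) with $\lambda>0$, every Lipschitz $\phi$ with $\phi(X_i)\in L^2$ satisfies
$$\operatorname{Var}\phi(X_i)\le C\,t_{\rm rel}\,E\big[(1+|X_i|)\,\phi'(X_i)^2\big].$$

*Proof.* Given $V$, the vector $X$ is Gaussian with covariance $(B^\top B+\operatorname{diag}(V)^{-1})^{-1}\preceq\operatorname{diag}(V)$. The Gaussian Poincaré inequality gives $\operatorname{Var}(\phi(X_i)\mid V)\le V_iE[\phi'(X_i)^2\mid V]$. Now use (3) and (6). ∎

## 3. Proof of Theorem 1

Replacing $(X,V)$ by $(\lambda X,\lambda^2V)$ changes neither $D$ nor the convergence of the chain. We therefore assume $\lambda=1$. The Laplace prior then has no free parameter, so its constants are universal.

By Lemma 6, $\nu_1$ and $\pi$ are log-concave. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

### 3.1 The Hellinger metric of the augmentation

Let $k_x$ be the density of $V$ given $X=x$, and put $h(x,x')^2=\int(\sqrt{k_x}-\sqrt{k_{x'}})^2$.

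**Lemma 8.** With the convention $0/0=0$,
$$h(x,x')^2\le\sum_{i=1}^n\frac{(x_i-x_i')^2}{2(|x_i|+|x_i'|)}. \tag{7}$$
Moreover, let $0\le g\le1$, $f(x)=\int gk_x$ and $\sigma(x)^2=\int(g-f(x))^2k_x$. Then
$$f(x)-f(x')\le h(x,x')^2+2h(x,x')\,\sigma(x). \tag{8}$$

*Proof.* Put $s_i=(|x_i|+|x_i'|)/2$ and $r_i=\sqrt{(x_i^2+x_i'^2)/2}$. By (4), the Hellinger affinity in coordinate $i$ is $e^{-\theta_i}$, where
$$\theta_i=U(r_i)-\tfrac12U(x_i)-\tfrac12U(x_i').$$
By Lemma 6,
$$\theta_i\le U(r_i)-U(s_i)\le r_i-s_i\le\frac{r_i^2-s_i^2}{2s_i}\le\frac{(x_i-x_i')^2}{4(|x_i|+|x_i'|)} .$$
Since $h^2=2(1-e^{-\sum\theta_i})\le2\sum\theta_i$, this proves (7).

Next, $k_x-k_{x'}\le2\sqrt{k_x}(\sqrt{k_x}-\sqrt{k_{x'}})$ pointwise. As $g\ge0$,
$$f(x)-f(x')\le2\int(g-f(x))\sqrt{k_x}\,(\sqrt{k_x}-\sqrt{k_{x'}})+f(x)\,h(x,x')^2 .$$
Cauchy–Schwarz and $f\le1$ give (8). ∎

### 3.2 The paths and their congestion

Let $A_0,A_1\subset\mathbb R^n$ have positive $\pi$-measure, and let $\pi_j=\pi(\cdot\mid A_j)$. We use the same symbols for measures and their densities. By Jensen's inequality,
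$$H(\pi_j|\nu)\le\log\frac1{\pi(A_j)}+\log E_{\pi_j}\frac{d\pi}{d\nu}\le2\log\frac1{\pi(A_j)}+D. \tag{9}$$

Let $Q_1,\dots,Q_n$ be independent and uniform on $(0,1)$. For $j=0,1$, define $X^j_i$ recursively as the $Q_i$-quantile of the conditional law, under $\pi_j$, of coordinate $i$ given that the earlier coordinates equal $X^j_{<i}$. Then $X^j\sim\pi_j$. This is the Knothe–Rosenblatt coupling. For $t\in[0,1]$ put
$$X^t=(1-t)X^0+tX^1 .$$

**Lemma 9.** $\mathrm{Law}(X^t)\le\pi(A_0)^{t-1}\pi(A_1)^{-t}\,\pi$.

*Proof.* The quantile function $\xi$ of a density $\rho$ is increasing and satisfies $\xi'(q)=1/\rho(\xi(q))$ for almost every $q$. To see this, differentiate $F(\xi(q))=q$, where $F$ is the distribution function. For almost every $q$, the point $\xi(q)$ avoids the null set on which $F'=\rho$ fails.

Hence $X_i^t$ depends only on $Q_1,\dots,Q_i$ and is increasing in $Q_i$. By the arithmetic–geometric mean inequality,
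$$\prod_i\frac{\partial X_i^t}{\partial Q_i}\ge\pi_0(X^0)^{t-1}\pi_1(X^1)^{-t}\quad\text{almost surely.}$$
For increasing $T$ and Borel $\psi\ge0$ we have $\int\psi(T(q))T'(q)\,dq\le\int\psi$. Applying this successively to $Q_n,\dots,Q_1$ gives, for Borel $\psi\ge0$ on $\mathbb R^n$,
$$E\big[\psi(X^t)\,\pi_0(X^0)^{t-1}\pi_1(X^1)^{-t}\big]\le\int\psi .$$
Take $\psi=\mathbf 1_A\,\pi$ for a Borel set $A$. Log-concavity gives
$$\pi(X^t)\ge\big(\pi(A_0)\pi_0(X^0)\big)^{1-t}\big(\pi(A_1)\pi_1(X^1)\big)^t,$$
and the claim follows. ∎

### 3.3 The energy of the paths

The bound (7) is singular on the coordinate hyperplanes. The second estimate of the next lemma controls this singularity.

**Lemma 10.** Let $\rho_0,\rho_1$ be laws on $\mathbb R$ with $H=H(\rho_0|\nu_1)+H(\rho_1|\nu_1)<\infty$. Let $\xi_0,\xi_1$ be their $Q$-quantiles, where $Q$ is uniform. Let $I$ be the closed interval between $\xi_0$ and $\xi_1$, and let $d$ be its length. Then
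$$E\min(d,d^2)\le CH,\qquad \sup_{|u|\le1}E\big[\min(d,1)\mathbf 1\{u\in I\}\big]\le CH .$$

*Proof.* The log-concave measure $\nu_1$ satisfies a Poincaré inequality [4, Ch. 4]. By [5, §5], it therefore satisfies a quadratic-linear transport inequality; the Laplace case is due to Talagrand [20]. That is, for a convex cost $\omega(s)\asymp\min(|s|,s^2)$, the optimal transport cost from any $\rho$ to $\nu_1$ is at most $CH(\rho|\nu_1)$.

On the line, the quantile coupling is optimal for convex costs. So $E\,\omega(\xi_j-\xi)\le CH$, where $\xi$ is the $Q$-quantile of $\nu_1$. The first claim follows from $\omega(s+s')\le C\omega(s)+C\omega(s')$.

For the second, let $F_0,F_1,F$ be the distribution functions of $\rho_0,\rho_1,\nu_1$. By Pinsker's inequality,
$$\|F_0-F\|_\infty+\|F_1-F\|_\infty\le\sqrt H .$$
We have $F_0(\xi_0)=F_1(\xi_1)=Q$, which has two consequences.

- Almost surely, $\nu_1(I)=|F(\xi_0)-F(\xi_1)|\le\sqrt H$.
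- If $u\in I$, then $Q$ lies between $F_0(u)$ and $F_1(u)$. So $P(u\in I)\le\sqrt H$.

The density of $\nu_1$ is bounded below on $[-2,2]$. Hence, if $I$ contains a point of $[-1,1]$, then $\min(d,1)\le C\nu_1(I)\le C\sqrt H$. Multiplying by $P(u\in I)$ finishes the proof. ∎

**Lemma 11.** For $\tau\in(0,1]$ and an integer $N\ge1$, put $Y^j=X^{j\tau/N}$ and $S=\sum_{j=0}^{N-1}h(Y^j,Y^{j+1})^2$. Then
$$ES\le\frac{C\log(2nN)}N\Big(1+\tau H(\pi_0|\nu)+\tau H(\pi_1|\nu)\Big).$$

*Proof.* By (7), $S\le\sum_iS_i$, where $S_i$ collects the terms of coordinate $i$. Fix $i$. Let $I$ be the interval between $X_i^0$ and $X_i^1$, let $d$ be its length, and put $\eta=\tau d/N$. We may assume $d>0$.

The points $Y_i^0,\dots,Y_i^N$ cut an interval $J\subset I$ into $N$ pieces of length $\eta$. If $u$ lies in a piece with endpoints $s,s'$, then $2(|s|+|s'|)\ge|u|+\eta$. Therefore
$$S_i\le\eta\int_J\frac{du}{|u|+\eta}\le2\eta\log(2N). \tag{10}$$
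If $\eta\le1/(nN)$ or $d\ge1$, use the last bound in (10). Otherwise split the integral at $|u|=1$; the part with $|u|>1$ contributes at most $N\eta^2\le\tau d^2/N$. In all cases,
$$S_i\le\frac{2\log(2N)}{nN}+\frac{2\tau\log(2N)}N\min(d,d^2)+\frac\tau N\int_{-1}^1\frac{\min(d,1)\mathbf 1\{u\in I\}}{|u|+1/(nN)}\,du .$$

Given $Q_{<i}$, the pair $(X_i^0,X_i^1)$ is the quantile coupling of two conditional laws. Let $H_i$ be the sum of their entropies relative to $\nu_1$. Lemma 10 gives
$$E[S_i\mid Q_{<i}]\le\frac{C\log(2nN)}N\Big(\frac1n+\tau H_i\Big).$$
Since $\nu$ is a product measure, the chain rule gives $\sum_iEH_i=H(\pi_0|\nu)+H(\pi_1|\nu)$. Sum over $i$. ∎

### 3.4 A capacity inequality

For $0<s\le\frac12$, put
$$\mathcal K(s)=\Lambda\Big(1+\frac D{\log(1/s)}\Big).$$
This function is nondecreasing in $s$.

**Proposition 12.** Suppose $0\le g\le1$, $\pi_V(g=1)\ge s>0$ and $\pi_V(g>0)\le\min(8s,\frac12)$. Then $s\le C\mathcal K(s)\mathcal E(g)$.

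*Proof.* Define $f$ and $\sigma$ as in Lemma 8, so that
$$\mathcal E(g)=E(g(V)-f(X))^2=\int\sigma^2d\pi .$$
Suppose first that $\pi(f\ge\frac78)<s/2$. Then the event $\{g(V)=1,\ f(X)<\frac78\}$ has probability at least $s/2$. So $\mathcal E(g)\ge s/128$, and we are done.

Otherwise, since $\pi$ has no atoms, we can choose $A_0\subset\{f\ge\frac78\}$ with $\pi(A_0)=\alpha:=s/2$. Let $A_1=\{f\le\frac34\}$. Markov's inequality gives $\pi(A_1^c)\le\min(\frac{64}3\alpha,\frac23)$. By Lemma 9,
$$\mathrm{Law}(X^t)\le3\alpha^{t-1}\pi. \tag{11}$$

Put $\ell=\log(1/\alpha)>1$ and $\tau=\min(1,6/\ell)$. If $\tau=1$, then $X^\tau\in A_1$ almost surely. If $\tau<1$, then (11) gives $P(X^\tau\notin A_1)\le64e^{-6}<\frac14$.

By (9) and Lemma 11,
$$ES\le\Gamma/N,\qquad\text{where }\Gamma=C\log(2nN)(1+D/\ell).$$
Take $N=\lceil C_1(n+D)^2\rceil$, with $C_1$ so large that $N\ge64\Gamma$. Then $\Gamma\le C\mathcal K(s)$.

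With probability at least $\frac12$, both $Y^N\in A_1$ and $S\le4\Gamma/N\le\frac1{16}$. On this event, sum (8) along the path and apply Cauchy–Schwarz:
$$\frac18\le f(Y^0)-f(Y^N)\le S+2\sqrt S\,\Big(\sum_{j<N}\sigma(Y^j)^2\Big)^{1/2}.$$
So on this event $\sum_{j<N}\sigma(Y^j)^2\ge N/(4096\,\Gamma)$. Taking expectations and using (11),
$$\frac N{8192\,\Gamma}\le\sum_{j<N}E\,\sigma(Y^j)^2\le\frac{3N}\alpha\,\mathcal E(g).$$
Thus $s=2\alpha\le C\mathcal K(s)\mathcal E(g)$. ∎

### 3.5 Conclusion

We use Maz'ya's truncation method [4, Ch. 8] to prove that
$$Eg^2\le C\mathcal K(r)\,\mathcal E(g)\qquad\text{if }0\le g\in L^2(\pi_V)\text{ and }\pi_V(g>0)\le r\le\tfrac12. \tag{12}$$
For $k\in\mathbb Z$ let $s_k=\pi_V(g>2^k)$ and $g_k=\min\{(2^{-k}g-1)_+,1\}$. The $g_k$ are nondecreasing functions of $g$, and $\sum_k2^kg_k=g$. Hence $\sum_k4^k\mathcal E(g_k)\le\mathcal E(g)$.

The sum $\Sigma=\sum_k4^ks_{k+1}$ lies between $Eg^2/12$ and $Eg^2/3$. The indices with $s_{k+1}\le s_k/8$ contribute at most $\frac18\sum_k4^ks_k=\Sigma/2$. For every other index, Proposition 12 applies to $g_k$ with $s=s_{k+1}$. So $\Sigma/2\le C\mathcal K(r)\mathcal E(g)$, which proves (12).

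*Part (a).* Subtract a median from $g$. Apply (12), with $r=\frac12$, to $g_+$ and $g_-$, and use $\mathcal E(g_+)+\mathcal E(g_-)\le\mathcal E(g)$.

*Part (b).* We use the spectral profile argument of [8]. Let $\phi_k$ be the density of $V^{(k)}$ with respect to $\pi_V$. Since $P^2\le P$, we have $\chi_{k+1}\le\chi_k-\mathcal E(\phi_k)$.

Suppose $\chi_k\ge e^3$, and put $g=(\phi_k-\chi_k/4)_+$. Then
$$\pi_V(g>0)\le4/\chi_k,\qquad Eg^2\ge E\phi_k^2-\chi_k/2\ge\chi_k/2,\qquad\mathcal E(g)\le\mathcal E(\phi_k).$$
By (12),
$$\log\chi_{k+1}\le\log\chi_k-\frac c{\Lambda(1+D/\log\chi_k)} .$$
So for each integer $j\ge3$, the sequence $\log\chi_k$ spends at most $C\Lambda(1+D/j)$ steps in $[j,j+1)$. Also
$$\sum_{3\le j\le w}(1+D/j)\le2w+D\log(1+D).$$
Once $\chi_k<e^3$, a further $\lceil t_{\rm rel}\log(e^3/\varepsilon)\rceil$ steps suffice. Together with part (a), this proves Theorem 1. ∎

*Remark.* The GIG form was used only through Lemma 6. The same proof applies to every normal mean–variance mixture prior whose log-density is concave and Lipschitz.

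## 4. Proof of Corollary 2

Let $E_0$ denote prior expectation. Put
$$Z=E_0\mathcal L(X),\qquad\mathcal Z(V)=E_0[\mathcal L(X)\mid V],\qquad J=E_0[1/\mathcal Z(V)]\ge1/Z .$$
Then $e^D=E_0\mathcal L^2/Z^2$. For the start from the prior, $e^w=ZJ$. By Theorem 1, it suffices to show that $\mathcal L$ is log-concave and that $D,w=O(m\log(mn))$.

Let $\Sigma_V=I+B\operatorname{diag}(V)B^\top$. Its determinant is affine in each $V_i$, and the $V_i$ are independent with mean $2/\lambda^2$. Hence
$$E_0\det\Sigma_V=\det(I+2\lambda^{-2}BB^\top)=e^{O(m\log(mn))}. \tag{13}$$

*Likelihood (1).* This is log-concave and at most $1$, so $e^D,e^w\le J$. Also
$$\mathcal Z(V)=(\det\Sigma_V)^{-1/2}\exp\big(-\tfrac12y^\top\Sigma_V^{-1}y\big). \tag{14}$$
Thus $J\le e^{|y|^2/2}(E_0\det\Sigma_V)^{1/2}$, and (13) gives the claim.

*Likelihood (2).* Since $k\ge1$, this is log-concave by Prékopa's theorem. Rescaling $r$ multiplies $\mathcal L$ by a constant, so we may assume $|y|^2+2\xi=1$. Applying (14) with $ry$ in place of $y$ gives
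$$\mathcal Z(V)\ge(\det\Sigma_V)^{-1/2}\int_1^\infty e^{-r^2/2}dr .$$
By (13), $\log J\le O(m\log(mn))$.

The exponent in (2) is at most $-\frac12(r-|Bx|)^2$. So $\mathcal L(x)\le C\,E(1+|Bx|+|\zeta|)^k$, where $\zeta$ is standard normal. Under the prior, $\|X_i\|_{2k}\le2k/\lambda$. By the inequalities of Jensen and Minkowski,
$$E_0\mathcal L^2\le C\big(1+2k+2kn\|B\|/\lambda\big)^{2k}=e^{O(m\log(mn))}.$$
Both $e^D$ and $e^{2w}$ are at most $J^2E_0\mathcal L^2$, which completes the proof. ∎

## 5. Proof of Theorem 3

### 5.1 The case $p\ge1$: two identical predictors

Put $\theta=\lambda-\mu>0$. Take $m=1$, $B=R^{-1/2}(1,1,0,\dots,0)$ and $y=(1+\theta)\sqrt R$. Only $(X_1,X_2)$ is affected by the data.

Write $z=x_1+x_2-R$ and $u=(x_1)_-+(x_2)_-$. By (5) and the continuity of $U$, the prior density of $(X_1,X_2)$ times the likelihood is comparable to
$$e^{-(\theta+\theta^2/2)R}\,\psi(x),\qquad\psi(x)=e^{-z^2/(2R)-2\lambda u}(1+|x_1|)^{p-1}(1+|x_2|)^{p-1}.$$
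The region $|z|\le\sqrt R$, $R/4\le x_1\le R/2$ shows that $\int\psi\ge cR^{2p-1/2}$. In particular, $D\le-\log E_\nu\mathcal L\le CR$.

Since $|x_1|+|x_2|\le R+|z|+2u$, for large $R$ we have
$$\psi(x)\le CR^{2p-2}\,e^{-|x_1|/R}\,e^{-z^2/(2R)+C|z|/R}.$$
Integrating over $z$ shows that the posterior density of $X_1$ is at most $CR^{-1}e^{-|x_1|/R}$. Hence $\operatorname{Var}X_1\ge cR^2$ and $E|X_1|\le CR$. Lemma 7 with $\phi(x)=x$ gives $t_{\rm rel}\ge cR$. ∎

Now take $R=m$, and replace the single observation by $m$ copies scaled by $m^{-1/2}$. The likelihood is unchanged. So the order $m$ in Corollary 2 is attained for likelihood (1).

### 5.2 The case $p<1$: a bottleneck

Let $n=2k$ and $e=(1,\dots,1,-1,\dots,-1)^\top$, with $k$ entries of each sign. Take
$$B=I-ee^\top/n,\qquad y=(t_0-\mu)\mathbf 1,$$
where the constant $t_0>0$ is chosen below. Restricting the prior to $[-1,1]^n$ shows that $D\le-\log E_\nu\mathcal L\le Cn$.

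Since $By=y$,
$$\mathcal L(x)\propto\int_{\mathbb R}\exp\big(-\tfrac12|x-y-se|^2\big)\,ds .$$
We may therefore add a scalar variable $S$ to the posterior, with $S\mid X,V\sim N(e^\top X/n,\,1/n)$. Integrate out $X$ and use $\sum_ie_i=0$. The density of $(S,V)$ is then proportional to $\prod_iq(t_0+se_i,v_i)$, where
$$q(t,v)=\frac{v^{p-1}e^{-b/(2v)}}{\sqrt{1+v}}\exp\Big(-\frac{\lambda^2(1+v)}2-\frac{t^2}{2(1+v)}\Big).$$
The function $G(t)=\int_0^\infty q(t,v)\,dv$ is positive, even, continuous and integrable, and it vanishes at infinity.

**Step 1: $G$ is not log-concave on $(0,\infty)$.** With $r=1+v$,
$$e^{\lambda t}G(t)=\int_0^\infty v^{p-1}e^{-b/(2v)}\,r^{-1/2}e^{-(t-\lambda r)^2/(2r)}\,dv .$$
This tends to $0$ as $t\to\infty$. For $\lambda=0$ we already know this. For $\lambda>0$, the part with $v\le M$ tends to $0$ by dominated convergence. The remaining part is at most
$$M^{p-1}\int_0^\infty r^{-1/2}e^{-(t-\lambda r)^2/(2r)}\,dr=M^{p-1}\sqrt{2\pi}/\lambda,$$
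which is small for large $M$ because $p<1$.

On the other hand, $e^{\lambda t}G(t)\ge ct^{-C}$ for large $t$. To see this, restrict $r$ to a unit interval at $t/\lambda$, or at $t^2$ if $\lambda=0$.

A log-concave function that tends to $0$ decays at least exponentially. So $e^{\lambda t}G(t)$ is not log-concave on $(0,\infty)$, and neither is $G$. By continuity, there are $0<s_0<t_0$ with
$$G(t_0+s_0)G(t_0-s_0)>G(t_0)^2 .$$
This fixes $t_0$.

**Step 2: $S$ stays away from zero.** The density of $S$ is proportional to $\varphi(s)^k$, where $\varphi(s)=G(t_0+s)G(t_0-s)$. The function $\varphi$ is even, continuous and integrable, vanishes at infinity, and satisfies $\varphi(0)<\max\varphi$. Choose $0<s_1<s_2$ such that the supremum of $\varphi$ over $|s|\notin[s_1,s_2]$ is below $\max\varphi$. Comparison with a neighbourhood of a maximizer gives
$$P(|S|\notin[s_1,s_2])\le Ce^{-cn}.$$

**Step 3: both $V$ and $X$ reveal the sign of $S$.** Given $S=s$, the $V_i$ are independent, and
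$$P(V_i>1\mid S=s)=\kappa(t_0+se_i),\qquad\kappa(t)=\frac1{G(t)}\int_1^\infty q(t,v)\,dv .$$
The function $\kappa$ is continuous, even, and strictly increasing in $|t|$. Indeed, $e^{t^2/4}q(t,v)$ increases with $|t|$ when $v>1$ and decreases when $v<1$.

Let $T=\sum_ie_i\mathbf 1\{V_i>1\}$. For $|s|\in[s_1,s_2]$, the conditional mean of $T$ has the sign of $s$ and modulus at least $cn$. Hoeffding's inequality and Step 2 give $P(\operatorname{sgn}T\ne\operatorname{sgn}S)\le Ce^{-cn}$. Since $S-e^\top X/n\sim N(0,1/n)$, we also have $P(\operatorname{sgn}e^\top X\ne\operatorname{sgn}S)\le Ce^{-cn}$.

Take $g(V)=\operatorname{sgn}T$. As $S$ is symmetric, $\operatorname{Var}g\ge1-Ce^{-cn}$. However,
$$\mathcal E(g)\le E\big(g(V)-\operatorname{sgn}e^\top X\big)^2\le Ce^{-cn}.$$
The claim follows from (3). ∎

## 6. Proof of Theorem 4

Put $u_i=\log V_i$. By (14), the posterior density of $u$ is proportional to $\exp(-\Phi(u)-\frac12y^\top\Sigma_V^{-1}y)$, where
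$$\Phi(u)=G(u)+\sum_i\Big(-p_iu_i+\frac{a_ie^{u_i}+b_ie^{-u_i}}2\Big),\qquad G(u)=\tfrac12\log\det\Sigma_V .$$
Expanding in principal minors gives
$$\det\Sigma_V=\sum_{J\subset\{1,\dots,n\}}\det(B_J^\top B_J)\exp\Big(\sum_{i\in J}u_i\Big),$$
where $B_J$ consists of the columns indexed by $J$. The coefficients are nonnegative. So $G$ is convex and $0\le\partial_iG\le\frac12$.

**Step 1: a Poincaré inequality for $u$.** Put $\kappa_i=0$ if $\sqrt{a_ib_i}\ge\delta_i^2$, and $\kappa_i=\delta_i\operatorname{sgn}p_i$ otherwise. Change variables to $s_i=e^{\kappa_iu_i}/\kappa_i$, or $s_i=u_i$ if $\kappa_i=0$. The range of $s$ is convex.

In these variables, the measure $e^{-\Phi}du$ has potential $\Phi+\sum_i\kappa_iu_i$. Its Hessian in $s$ is $TMT$, where $T=\operatorname{diag}(e^{-\kappa_iu_i})$ and
$$M=\nabla^2\Phi-\operatorname{diag}(\kappa_i\partial_i\Phi+\kappa_i^2).$$
Since $\nabla^2G\succeq0$,
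$$M\succeq\operatorname{diag}\Big(\kappa_i(p_i-\partial_iG)-\kappa_i^2+\frac{1-\kappa_i}2a_ie^{u_i}+\frac{1+\kappa_i}2b_ie^{-u_i}\Big).$$
If $\kappa_i=0$, the $i$th entry is at least $\sqrt{a_ib_i}$. Otherwise $|\kappa_i|\le1$ and $\kappa_i(p_i-\partial_iG)\ge2\delta_i^2$, so the entry is at least $\delta_i^2$. Thus $M\succeq\gamma I$.

The Brascamp–Lieb inequality bounds $\operatorname{Var}F$ by $E\langle(TMT)^{-1}\nabla_sF,\nabla_sF\rangle$, and $\nabla_sF=T\nabla_uF$. So the probability measure proportional to $e^{-\Phi}du$ has Poincaré constant at most $1/\gamma$.

Finally, $0\le y^\top\Sigma_V^{-1}y\le|y|^2$. By the Holley–Stroock perturbation principle, the posterior of $u$ has Poincaré constant at most $C_P=e^{|y|^2/2}/\gamma$. See [4, Ch. 4] for both tools.

**Step 2: a Cramér–Rao bound.** Put $\xi_i=X_i/\sqrt{V_i}$ and $A=B\operatorname{diag}(\sqrt V)$. Given $u$, we have $\xi\sim N(\bar\xi,\Omega)$, where
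$$\Omega=(I+A^\top A)^{-1}\preceq I,\qquad\bar\xi=\Omega A^\top y .$$
The singular values of $\Omega A^\top$ have the form $s/(1+s^2)$, so $|\bar\xi|\le|y|/2$.

Let $f$ be bounded and put $F(u)=E[f(X)\mid u]$. For a unit vector $\theta$, let $\Theta=\operatorname{diag}(\theta)$. Differentiating the conditional density gives
$$\theta\cdot\nabla F=\operatorname{Cov}\big(f(X),\tfrac12\xi^\top\Theta\xi\mid u\big).$$
Moreover,
$$\operatorname{Var}\big(\tfrac12\xi^\top\Theta\xi\mid u\big)=\tfrac12\operatorname{tr}(\Theta\Omega\Theta\Omega)+\bar\xi^\top\Theta\Omega\Theta\bar\xi\le\frac{2+|y|^2}4 .$$
Hence $|\nabla F|^2\le\frac14(2+|y|^2)\operatorname{Var}(f\mid u)$. By Step 1,
$$\operatorname{Var}f=E\operatorname{Var}(f\mid u)+\operatorname{Var}F\le\Big(1+C_P\frac{2+|y|^2}4\Big)E\operatorname{Var}(f\mid u).$$
Bounded functions are dense in $L^2$, so (3) proves the theorem. ∎

## 7. Proof of Theorem 5

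In this section, constants may depend on the whole model. If $\lambda=0$, then $\mu=0$ and $p<0$, and Theorem 4 gives geometric ergodicity. Assume from now on that $\lambda>0$. Call the model *exceptional* if it meets the three conditions of Theorem 5.

### 7.1 Exceptional models have no gap

Replacing $(X,y)$ by $(-X,-y)$ if necessary, we may assume $\mu=\lambda$. Let $z\in\ker B$ have nonnegative entries, with $z_i>0$ for some $i$.

On the cube $Rz+[1,2]^n$, the likelihood is bounded below uniformly in $R\ge1$. By (5), the prior density there is at least $cR^{-C}$. Therefore
$$\pi(X_i\ge Rz_i)\ge cR^{-C}. \tag{15}$$

Suppose $t_{\rm rel}<\infty$. Apply Lemma 7 to $\phi(x)=\psi(\sqrt{1+|x|})$, with $\psi$ bounded and Lipschitz. It shows that the law of $\sqrt{1+|X_i|}$ satisfies a Poincaré inequality. This variable therefore has a finite exponential moment [4, Ch. 4], which contradicts (15).

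### 7.2 All other models are geometrically ergodic

We construct a drift function for the $X$-chain, and write one step as $x\to V\to X'$.

**Drift at infinity.** Define
$$\Psi(x)=\tfrac12|y-Bx|^2-\mu\mathbf 1^\top x+\lambda|x|_1\ \ge0 .$$
The function $|Bx|-\mu\mathbf 1^\top x+\lambda|x|_1$ is continuous, nonnegative and positively homogeneous. It vanishes at some $x\ne0$ only if $Bx=0$, $\lambda=|\mu|$ and $\mu x_i\ge0$ for all $i$. That would make the model exceptional. So the function is at least $c|x|_1$, and hence
$$\lambda|x|_1\le C_0(1+\Psi(x))\qquad\text{for some }C_0\ge1. \tag{16}$$

We use the majorization familiar from iteratively reweighted least squares:
$$\Psi(x)\le\Psi(x,v):=\tfrac12|y-Bx|^2-\mu\mathbf 1^\top x+\tfrac12\sum_i\big(x_i^2/v_i+\lambda^2v_i\big).$$
Given $V$, the vector $X'$ is Gaussian with density proportional to $e^{-\Psi(\cdot,V)}$. So for $t\in(0,1]$,
$$E[\Psi(X')\mid V]\le\min_{x'}\Psi(x',V)+\frac n2\le\Psi((1-t)x,V)+\frac n2 .$$
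Average over $V$ given $x$. Using (6) and the identity $\frac12((1-t)^2+1)=1-t+\frac12t^2$, we obtain
$$E[\Psi(X')\mid x]\le\Psi((1-t)x)+\tfrac12t^2\lambda|x|_1+C .$$
Take $t=1/C_0$. Convexity of $\Psi$ and (16) give
$$E[\Psi(X')\mid x]\le(1-t/2)\Psi(x)+C. \tag{17}$$

Suppose $b>0$ or $p>\frac12$. Then the density of $V$ given $X=x$ is positive and continuous in $x\in\mathbb R^n$. So a one-step minorization holds on every compact set. The sublevel sets of $\Psi$ are compact, and (17) gives geometric ergodicity by [19, Theorem 12].

**Drift at zero.** It remains to treat $b=0$ with $0<p\le\frac12$. We add the negative-moment term of Pal and Khare [14], also used in [1].

Let $B_i$ be the $i$th column of $B$. Then $\operatorname{Var}(X_i'\mid V)\ge(|B_i|^2+1/V_i)^{-1}$. Among Gaussians with a given variance, the centred one has the largest negative absolute moment. Therefore
$$E[|X_i'|^{-p}\mid V]\le\kappa_1V_i^{-p/2}+C,\qquad\kappa_1=2^{-p/2}\,\Gamma(\tfrac{1-p}2)/\Gamma(\tfrac12).$$
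Also,
$$E[V_i^{-p/2}\mid x]=\Big(\frac\lambda{|x_i|}\Big)^{p/2}\frac{K_{(1-p)/2}(\lambda|x_i|)}{K_{1/2-p}(\lambda|x_i|)} .$$
This is bounded outside any neighbourhood of $x_i=0$. As $x_i\to0$, it equals $(\kappa_2+o(1))|x_i|^{-p}$, where
$$\kappa_2=2^{p/2}\,\Gamma(\tfrac{1-p}2)/\Gamma(\tfrac12-p),$$
with $\kappa_2=0$ if $p=\frac12$. Strict log-convexity of the gamma function gives $\kappa_1\kappa_2<1$. So for some $\rho<1$,
$$E[|X_i'|^{-p}\mid x]\le\rho|x_i|^{-p}+C .$$

Together with (17), this shows that $\Psi(x)+\sum_i|x_i|^{-p}$ satisfies a geometric drift condition on $(\mathbb R\setminus\{0\})^n$. Its sublevel sets are compact subsets of that space, so the minorization holds as before.

The $X$-chain is therefore geometrically ergodic. By reversibility and (3), so is the $V$-chain. ∎
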